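\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\La}{\Lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{On Prediction from an Incomplete Past}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For $\La\subset\R$ write $E(\La):=\{e^{2\pi i\lambda t}:\lambda\in\La\}$. Let $w$ be a weight on the circle $\T=[0,1]$, and let $\N=\{1,2,\dots\}$. By the theorem of Szeg\H{o} and Kolmogorov, completeness of $E(\N)$ in $L^2(\T,w)$ is equivalent to
\begin{equation}\label{int}
\int_0^1\log w(t)\,dt=-\infty.
\end{equation}
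For a stationary process with spectral density $w$, completeness means that the past determines the future.

Olevskii and Ulanovskii \cite{OU} studied which part of the past may be lost when the divergence in (\ref{int}) comes from one `deep zero'. Their class of weights is:

\medskip\noindent
(A) $w$ is a bounded, positive, non-decreasing function on $(0,1)$ for which (\ref{int}) holds.

\medskip
Call a set $\Gamma\subset\N$ {\it removable} if $E(\N\setminus\Gamma)$ is complete in $L^2(\T,w)$ for all $w$ in this class. The main theorem of \cite{OU} says that the condition
\begin{equation}\label{ou}
\sum_{\gamma\in\Gamma}\gamma^{-1/2}<\infty
\end{equation}
is sufficient for removability. It is also proved there that the squares are not removable. Non-removability is further stated for sets which violate (\ref{ou}) and whose counting function is at most a small multiple of $\sqrt x/\log x$. (We refer to the arXiv version, where this last proof is omitted.) Paulsen \cite{P} has since treated the analogous problem for Markoff measures, a class disjoint from (A).

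In this note we describe all removable sets. It turns out that (\ref{ou}) is far from necessary, and that the answer depends on how the points of $\Gamma$ cluster.

For $X\subset\R$ put $X_k:=X\cap[2^k,2^{k+1})$, $k=0,1,\dots$ The {\it potential} of a finite set $Y\subset[2^k,2^{k+1})$ is
$$
p_Y(x):=\sum_{\gamma\in Y,\ \gamma\ne x}\log\frac{2^k}{|x-\gamma|},\quad x\in[2^k,2^{k+1}).
$$
All its terms are positive. We say that $X$ is {\it scattered} if $p_{X_k}\le C2^{k/2}$ on $X_k$, with $C$ independent of $k$. We also set
$$
N_k(\Gamma):=\max\{\#Y:\ Y\subset\Gamma_k,\ \ p_Y\le 2^{k/2}\mbox{ on }Y\}.
$$

Our main result is

\begin{theorem}\label{t1} For every set $\Gamma\subset\N$ the following are equivalent:

{\rm(i)} $\Gamma$ is removable;

{\rm(ii)} $\sum_{\gamma\in X}\gamma^{-1/2}<\infty$ for every scattered subset $X\subset\Gamma$;

{\rm(iii)} $\sum_{k\ge0}2^{-k/2}N_k(\Gamma)<\infty$.
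\end{theorem}

The number $2^{-k/2}N_k(\Gamma)$ plays the role of a capacity, so (iii) is a test of Wiener's type. Since $N_k(\Gamma)\le\#\Gamma_k$, the sufficiency of (\ref{ou}) is a special case. The two negative results quoted above are special cases as well, because the sets in them are scattered (Lemma \ref{lsc}). On the other hand, we obtain

\begin{corollary}\label{c1} There is a removable set $\Gamma$ such that $\sum_{\gamma\in\Gamma}\gamma^{-p}=\infty$ for every $p<1$. Moreover, some non-removable set has exactly as many points as $\Gamma$ in every interval $[2^k,2^{k+1})$.
\end{corollary}

One may also fix the weight. We do not give a criterion for an arbitrary pair $(w,\Gamma)$, but we find the exact critical growth of $\Gamma$ for the weights
$$
w_{\alpha,c}(t):=\exp(-c/t^{\alpha}),\quad \alpha\ge1,\ c>0.
$$
Put $\rho:=\alpha/(1+\alpha)$ and
$$
\begin{array}{lll}
\sigma_n:=n^2\log n,&\kappa_0:=1/c,&\mbox{if }\alpha=1,\\[2mm]
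\sigma_n:=n^{1/\rho},&\displaystyle\kappa_0:=\frac{(\rho\sin\pi\rho)^{1/\rho}}{\sin(\pi/\alpha)}\Big(\frac{4\pi}{c\alpha}\Big)^{1/\alpha},&\mbox{if }\alpha>1.
\end{array}
$$

\begin{theorem}\label{t2} Let $\Gamma=\{\gamma_1<\gamma_2<\dots\}\subset\N$.

{\rm(i)} If $\liminf\gamma_n/\sigma_n>\kappa_0$, then $E(\N\setminus\Gamma)$ is complete in $L^2(\T,w_{\alpha,c})$.

{\rm(ii)} If $0<\kappa\le\kappa_0$ and $\gamma_n=\kappa\sigma_n+O(1)$, then it is not complete.
\end{theorem}

For example, the integer parts of $\kappa n^2\log n$ can be removed for the weight $e^{-c/t}$ precisely when $\kappa c>1$.

Several of our tools are borrowed. The use of a Blaschke product in the slit plane comes from \cite{OU}. The relation between lacunarity and the depth of a zero is a classical subject begun by Mandelbrojt, see \cite{HJ} and \cite[Appendix 2]{L}, and the passage to the Laplace transform is standard there. The product in Lemma \ref{lf} was introduced by Fuchs \cite{F}, who estimated it for separated sequences. Lemma \ref{lfek} is a variant of the choice of Fekete points. The argument of sec.~\ref{s3} is guided by the theory of minimally thin sets; compare the uniqueness theorem for bounded analytic functions in \cite{LS}.

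\section{Non-Harmonic Series}\label{s2}

Let $w$ satisfy (A). If $\Phi\in L^2(\T,w)$, then $H:=\Phi w\in L^2(\T,1/w)\subset L^2(\T)$, and every element of $L^2(\T,1/w)$ has this form. So $E(\N\setminus\Gamma)$ is incomplete in $L^2(\T,w)$ exactly when $L^2(\T,1/w)$ contains a non-zero function whose Fourier coefficients vanish on $\N\setminus\Gamma$.

The positive part of Theorem \ref{t1} does not require integer frequencies. Let $\La\subset\R$ be uniformly discrete, which means that the distances between its points are bounded away from zero. Consider
\begin{equation}\label{H}
H(t)=\sum_{\lambda\in\La}a_\lambda e^{2\pi i\lambda t},\quad \{a_\lambda\}\in l^2.
\end{equation}
The series converges in $L^2(I)$, uniformly over all intervals $I$ of length one.

\begin{theorem}\label{t3} Let $\La\subset\R$ be uniformly discrete and $\sum_{k\ge0}2^{-k/2}N_k(\La)<\infty$. If a function (\ref{H}) belongs to $L^2(\T,1/w)$ for some $w$ satisfying {\rm(A)}, then all $a_\lambda$ vanish.
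\end{theorem}

With $\La=\{0,-1,-2,\dots\}\cup\Gamma$, this gives the implication (iii)$\Rightarrow$(i) of Theorem \ref{t1}.

We will work with the meromorphic function
$$
\varphi(z):=\sum_{\lambda\in\La}\frac{a_\lambda}{z-\lambda}.
$$
The Cauchy--Schwarz inequality gives
\begin{equation}\label{p1}
|\varphi(z)|\le C\big(1+1/\dist(z,\La)\big).
\end{equation}
For $\Im z<0$ we have $\varphi(z)=2\pi i\int_0^\infty H(t)e^{-2\pi izt}dt$. Let $z=x-iy$, $y\ge1$. The integral over $(1,\infty)$ is $O(e^{-2\pi y})$. If $H\in L^2(\T,1/w)$, we apply the Cauchy--Schwarz inequality on $(0,1)$ and get
\begin{equation}\label{p2}
|\varphi(x-iy)|\le C\sup_{0<t<1}\sqrt{w(t)}\,e^{-2\pi yt},\quad x\in\R,\ y\ge1.
\end{equation}

In what follows, $C$ stands for various positive constants, and $a^\pm:=\max\{\pm a,0\}$. We put $D:=\C\setminus(-\infty,0]$ and always write
$$
\zeta=\sqrt z=s+i\xi,\quad s>0,\quad z\in D.
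$$
Thus $s$ is a positive harmonic function in $D$, and $\Im z=2s\xi$.

\section{Proof of Theorem \ref{t3}}\label{s3}

\subsection{Auxiliary Lemmas}

\begin{lemma}\label{lfek} Every finite set $Z\subset[2^k,2^{k+1})$ has a subset $Y$ such that $p_Y\le2^{k/2}$ on $Y$ and $p_Y\ge2^{k/2}$ on $Z\setminus Y$.
\end{lemma}

Indeed, choose $Y\subset Z$ which maximizes
$$
2^{k/2}\#Y-\frac12\sum_{\gamma\in Y}p_Y(\gamma).
$$
Deleting a point $x\in Y$ changes this quantity by $p_Y(x)-2^{k/2}$. Adding a point $x\in Z\setminus Y$ changes it by $2^{k/2}-p_Y(x)$. Neither change can be positive.

\begin{lemma}\label{lct} Let $U\ge0$, $U\not\equiv0$, be continuous and subharmonic in $\C$. Suppose that for every $r\ge r_0$ it vanishes on an arc of the circle $|z|=r$ of angular length $\varepsilon(r)$, where $\varepsilon$ is measurable and $0\le\varepsilon\le1$. Then there is $\delta>0$ such that for all large $r$,
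$$
\max_{|z|=2r}U(z)\ge\delta\sqrt r\,\exp\Big(\frac1{4\pi}\int_{r_0}^r\varepsilon(t)\frac{dt}t\Big).
$$
\end{lemma}

This follows from the classical Carleman--Tsuji estimate \cite[Theorems III.67, III.68]{T}. It states that if $U$ has a zero on each circle $|z|=t\ge r_0$, and the part of this circle where $U>0$ has angular measure at most $\theta(t)$, then
$$
\log\max_{|z|=2r}U\ge\pi\int_{r_1}^r\frac{dt}{t\theta(t)}-C,\quad r\geq r_1,
$$
for $r_1$ large enough. It remains to use $\pi/(2\pi-\varepsilon)\ge1/2+\varepsilon/(4\pi)$.

\subsection{Proof of the Theorem}

We have to show that $\varphi\equiv0$. Multiplying $w$ and $H$ by constants, we may assume that $w\le1$, and that the constants in (\ref{p1}) and (\ref{p2}) are at most $1/4$.

1. Apply Lemma \ref{lfek} to each $\La_k$, and let $Y$ be the union of the resulting sets $Y_k$. Since $\#Y_k\le N_k(\La)$, we have $\sum_{\gamma\in Y}\gamma^{-1/2}<\infty$. So the Blaschke product
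$$
B(z):=\prod_{\gamma\in Y}\frac{\sqrt\gamma-\sqrt z}{\sqrt\gamma+\sqrt z}
$$
converges in $D$, and $|B|\le1$. It is small on all of $\La\cap[1,\infty)$:
\begin{equation}\label{B}
|B(\lambda)|\le e^{-\sqrt{\lambda/2}},\quad \lambda\in\La,\ \lambda\ge1.
\end{equation}
This is trivial for $\lambda\in Y$, while for $\lambda\in\La_k\setminus Y_k$,
$$
|B(\lambda)|\le\prod_{\gamma\in Y_k}\frac{|\gamma-\lambda|}{(\sqrt\gamma+\sqrt\lambda)^2}\le e^{-p_{Y_k}(\lambda)}\le e^{-2^{k/2}}.
$$

2. Put
$$
h(z):=\frac s2-2+\log|B(z)|,\qquad\Omega:=\{z\in D:h(z)>0\}.
$$
The open set $\Omega$ is not empty, because by dominated convergence
$$
-\log|B(iy)|\le C\sqrt y\sum_{\gamma\in Y}\frac{\sqrt\gamma}{\gamma+y}=o(\sqrt y),\quad y\to+\infty.
$$
In $\Omega$ we have $s>4$. Hence $\overline\Omega$ lies at distance at least $1$ from $(-\infty,1]$, the function $h$ is harmonic in $\Omega$, and $h=0$ on $\partial\Omega$.

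Let $\lambda\in\La$, $\lambda\ge1$. Note that $|s-\sqrt\lambda|\le1$ when $|z-\lambda|<1$, and that $|B'(z)|\le2$ when $|z-\lambda|\le1/2$. By (\ref{B}), in the disk $|z-\lambda|\le e^{-\sqrt\lambda}$ we have $|B|\le3e^{-\sqrt{\lambda/2}}$, and so
$$
h\le\frac{\sqrt\lambda+1}2-2+\log3-\sqrt{\lambda/2}<0.
$$
Thus $\overline\Omega$ avoids these disks. It follows that $\dist(z,\La)\ge e^{-s-1}$ on $\overline\Omega$, and (\ref{p1}) yields
\begin{equation}\label{p3}
\log|\varphi(z)|\le s,\quad z\in\overline\Omega.
\end{equation}

3. Fix $K>1$ and define
$$
U:=(\log|\varphi|-s+Kh)^+\ \mbox{ in }\Omega,\qquad U:=0\ \mbox{ in }\C\setminus\Omega.
$$
By (\ref{p3}), $U$ tends to zero at $\partial\Omega$. Therefore it is continuous and subharmonic in $\C$. Again by (\ref{p3}),
\begin{equation}\label{U}
U(z)\le K\sqrt{|z|}.
\end{equation}

4. Put $W:=-\frac12\log w\ge0$. For $r>K^2$ set
$$
t:=K/\sqrt r,\qquad\varepsilon(r):=\min\{1,\,tW(t)/K^2\}.
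$$
We claim that $U(z)=0$ for $z=-re^{i\theta}$, $0\le\theta\le\varepsilon(r)$. Only points $z\in\Omega$ need to be checked. For them,
$$
s=\sqrt r\sin(\theta/2),\qquad y:=-\Im z=r\sin\theta\ge s\sqrt r\ge1.
$$
Hence $2\pi yt\ge Ks$ and $W(t)\ge K\sqrt r\,\theta\ge Ks$. Since $w$ is non-decreasing, (\ref{p2}) gives
$$
|\varphi(z)|\le\max\{e^{-W(t)},e^{-2\pi yt}\}\le e^{-Ks}.
$$
As $h\le s$, the claim follows.

5. We have
$$
\int_{K^2}^\infty\varepsilon(r)\frac{dr}r=2\int_0^1\min\Big\{\frac1t,\frac{W(t)}{K^2}\Big\}dt=\infty.
$$
Indeed, if $W(t)\le K^2/t$ for all small $t$, this is (\ref{int}). Otherwise $W(t_j)>K^2/t_j$ for some $t_j\to0$. Then, by monotonicity, the last integrand has integral at least $1$ over each interval $(0,t_j)$, and so it is not integrable.

Lemma \ref{lct} and (\ref{U}) now force $U\equiv0$. This means that $\log|\varphi|\le s-Kh$ in $\Omega$. Letting $K\to\infty$, we get $\varphi=0$ in $\Omega$, and so $\varphi\equiv0$. Theorem \ref{t3} is proved.

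\section{Proof of Theorem \ref{t1}}\label{s4}

We already know that (iii) implies (i). Also, (ii) implies (iii), since the union of sets attaining the maxima $N_k(\Gamma)$ is scattered. It remains to derive (ii) from (i).

\subsection{Auxiliary Lemmas}

\begin{lemma}\label{lsc} Every scattered set $X$ satisfies
\begin{equation}\label{cnt}
\#X_k\le C2^{k/2}.
\end{equation}
A set $X\subset\N$ is scattered if $\#X_k=O(2^{k/2}/k)$. It is also scattered if the distances between the points of $X_k$ are at least $\delta2^{k/2}$, for a fixed $\delta>0$.
\end{lemma}

If one half of $[2^k,2^{k+1})$ contains $n$ points of $X$, then $p_{X_k}\ge(n-1)\log2$ at each of them. This gives (\ref{cnt}). The second statement holds because each term of the potential at a point of $X_k$ is at most $k\log2$. In the last case,
$$
p_{X_k}\le2\sum_{j\ge1}\log^+\frac{2^{k/2}}{\delta j}\le\frac2\delta\,2^{k/2}\quad\mbox{on }X_k.
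$$

For a set $X\subset\N$ satisfying (\ref{cnt}), put
$$
S(R):=\sum_{\gamma\in X,\,\gamma\le R}\gamma^{-1/2},\qquad
\Psi(z):=\prod_{\gamma\in X}\frac{\sqrt\gamma-\sqrt z}{\sqrt\gamma+\sqrt z}\,e^{2\sqrt{z/\gamma}}.
$$
Note that $S(R)=O(\log R)$.

\begin{lemma}\label{lf} The product $\Psi$ converges in $D$. For $z\in D$, $|z|\ge1$, we have
\begin{equation}\label{f1}
\log|\Psi(z)|\le(2S(|z|)+C)s.
\end{equation}
If, in addition, $X$ is scattered and $\dist(z,X)\ge1/4$, then
\begin{equation}\label{f2}
\log|\Psi(z)|\ge(2S(|z|)-C)s.
\end{equation}
\end{lemma}

Convergence follows from $\sum_{\gamma\in X}\gamma^{-3/2}<\infty$. Write $\mu=\sqrt\gamma$ and $r=|\zeta|$. Then $\log|\Psi|=\sum_\gamma(2s/\mu-g_\gamma)$, where
$$
0\le g_\gamma:=\log\Big|\frac{\mu+\zeta}{\mu-\zeta}\Big|=\frac12\log\Big(1+\frac{4\mu s}{|\mu-\zeta|^2}\Big)\le\frac{2\mu s}{|\mu-\zeta|^2}.
$$
For $\mu>2r$, the Taylor expansion and the inequality $|\Re\zeta^{2j+1}|\le(2j+1)sr^{2j}$ give $|2s/\mu-g_\gamma|\le Csr^2/\mu^3$. By (\ref{cnt}), the sum of these terms is $O(s)$. Also by (\ref{cnt}), there are at most $Cr$ values $\mu\le2r$, so the sum of $2s/\mu$ over $r<\mu\le2r$ is $O(s)$. Hence
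$$
\log|\Psi(z)|=2S(|z|)s-\sum_{\mu\le2r}g_\gamma+O(s),
$$
which proves (\ref{f1}).

For (\ref{f2}) we must show that the last sum is $O(s)$. Each term with $|\mu-\zeta|\ge r/4$ is at most $64s/r$, so these terms contribute $O(s)$. If there are other terms, then $s\ge r/2$, and the corresponding $\gamma$ lie in at most three sets $X_k$, with $|z|/4\le2^k\le2|z|$. Fix such a $k$, and let $\gamma_*$ be a point of $X_k$ nearest to $z$. Then $|\gamma-\gamma_*|\le2|\gamma-z|$ for $\gamma\in X_k$. Hence the terms in question satisfy
$$
g_\gamma=\log\frac{|\mu+\zeta|^2}{|\gamma-z|}\le\log\frac{72\cdot2^k}{|\gamma-\gamma_*|}\quad(\gamma\ne\gamma_*),\qquad g_{\gamma_*}\le\log(36|z|).
$$
Their sum is at most $p_{X_k}(\gamma_*)+C\#X_k+\log(36|z|)\le Cr\le Cs$. The lemma is proved.

\medskip
The next lemma turns a function on the slit plane into a periodic function with a deep zero. No matching of the values on the two sides of the slit is required.

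\begin{lemma}\label{lcon} Let $X\subset\N$ and $\sum_{\gamma\in X}1/\gamma<\infty$. Let $M\ge0$ be non-decreasing on $[0,\infty)$, with $M(y)=o(y)$ as $y\to\infty$. Let $u=\log|f|+q$, where $f$ is analytic in $D$ with simple zeros at the points of $X$ and no other zeros, and $q$ is harmonic in $\{z\in D:|z|>R\}$. Suppose that $u(iy)=o(|y|)$ as $y\to\pm\infty$, and that for some $L\ge0$
\begin{equation}\label{low}
u(z)\ge M(y^-)-L\log|z|
\end{equation}
whenever $z=x+iy\in D$, $|z|$ is large and $\dist(z,X)\ge1/4$.

Then there is a continuous function $H\not\equiv0$ on $[0,1]$ whose Fourier coefficients vanish on $\N\setminus X$, and
\begin{equation}\label{deep}
|H(t)|\le Ce^{2\pi yt-M(y)},\quad0\le t\le1,\ y\ge0.
\end{equation}
\end{lemma}

We use a theorem of H\"ormander \cite[Theorem 4.4.4]{H}: {\sl If $V$ is subharmonic in $\C$ and $e^{-2V}$ is integrable near the origin, then there is an entire function $G$ with $G(0)=1$ and}
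\begin{equation}\label{hor}
\int_\C|G|^2e^{-2V}(1+|z|^2)^{-3}\,dx\,dy<\infty.
\end{equation}

1. The function $v:=\log|\sin\pi z|-u$ is subharmonic for $z\in D$, $|z|>R$, and it is finite and continuous off the integers. For large $|z|$,
$$
v(z)\le\pi|y|-M(y^-)+L\log|z|+C.
$$
Here we used (\ref{low}) and, in the disks $|z-\gamma|<1/4$, the maximum principle. Put $\ell(z):=(L+1)\log|z|$. There is $R_1>R$ such that for $z\in D$, $|z|>R_1$, we have $v<\ell$ when $|y|\le1$, and $v>\ell$ when $x=0$. For $|z|>R_1$ define
$$
v_1:=\begin{cases}v,&x\ge0,\\ \max\{v,\ell\},&x<0,\ y\ne0,\\ \ell,&x<0,\ y=0.\end{cases}
$$
It equals $v$ near the imaginary axis and $\ell$ near the negative axis. So it is subharmonic in the whole region $|z|>R_1$.

2. Take a half-integer $R_2>R_1+1$. The function $v_1$ is finite and continuous near the annulus $||z|-R_2|\le1/4$. For large $L'$, the function $v_2:=v_1+L'\log(|z|/R_2)$ is negative on its inner circle and positive on its outer circle. Put $V:=0$ in the inner disk, $V:=v_2^+$ in the annulus, and $V:=v_2$ outside. Then $V$ is subharmonic in $\C$. Since $M(y^-)\le\pi|y|+C$, we have
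$$
V(z)\le\pi|y|-M(y^-)+C\log(2+|z|),\quad z\in\C.
$$

3. Let $G$ be as in (\ref{hor}). Near each $n\in\N\setminus X$, $n>R_2$, we have $V=\log|z-n|+O(1)$, so (\ref{hor}) implies $G(n)=0$. The mean value inequality for $|G|^2$ over disks of radius one gives
$$
|G(z)|\le C(2+|z|)^C\exp\big(\pi|y|-M((y+1)^-)\big).
$$
In particular, $G$ is of exponential type. By Lindel\"of's theorem \cite[Ch.~I]{L}, the sums $\sum_{|a|\le r}1/a$ over its zeros are bounded. Since $\sum_{n\in\N\setminus X}1/n=\infty$, the function $G$ has infinitely many zeros outside $\N$.

Multiply $G$ by $e^{-i\pi z}\prod_{1\le n<R_2}(z-n)$, and divide by a polynomial formed from sufficiently many of those zeros. We obtain an entire function $F\not\equiv0$ which vanishes on $\N\setminus X$ and satisfies
$$
|F(x+iy)|\le\frac C{1+x^2}\exp\big(2\pi y^+-M((y+1)^-)\big).
$$

4. By the Paley--Wiener theorem, $H(t):=\int_\R F(x)e^{2\pi ixt}dx$ is supported by $[0,1]$. Its Fourier coefficients are the numbers $F(n)$. Moving the line of integration to $\Im z=-y-1$ gives (\ref{deep}). The lemma is proved.

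\subsection{Necessity of Condition (ii)}

Suppose that $\Gamma$ contains a scattered set $X$ with $S(R)\to\infty$. Choose $1<y_1<y_2<\dots\to\infty$ with $S(y_j)\ge j^2$, and put $r_j:=j^2\sqrt{y_j}$. With $C_1$ denoting the constant in (\ref{f2}), set
$$
u(z):=\log|\Psi(z)|+C_1s+\sum_{j\ge1}\sqrt{y_j}\ \Re\frac\zeta{\zeta+r_j}.
$$
The $j$-th term of the series is harmonic in $D$ and lies between $0$ and $|\zeta|/j^2$. It is at least $\sqrt{y_j}/2$ when $|\zeta|\ge r_j$. By Lemma \ref{lf}, $u(iy)=O(\sqrt{|y|}\log|y|)$.

Let $z=x+iy\in D$, $|z|\ge1$ and $\dist(z,X)\ge1/4$. By (\ref{f2}),
$$
\log|\Psi(z)|+C_1s\ge2S(|z|)s\ge0.
$$
So $u(z)\ge0$. Moreover,
$$
u(z)\ge\sqrt{y_j}/2\quad\mbox{if }|y|\ge y_j.
$$
For $|\zeta|\ge r_j$ this comes from the $j$-th term of the series. For $|\zeta|<r_j$ we have $s\ge y_j/(2r_j)$, and so $2S(|z|)s\ge j^2y_j/r_j=\sqrt{y_j}$.

Thus Lemma \ref{lcon} applies, with $M:=0$ on $[0,y_1)$ and $M:=\sqrt{y_j}/2$ on $[y_j,y_{j+1})$. Taking $y=y_j$ in (\ref{deep}), we get
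$$
|H(t)|\le Ce^{-\sqrt{y_j}/4},\quad0<t\le t_j:=\frac1{8\pi\sqrt{y_j}}.
$$
Define $w:=e^{-\sqrt{y_j}/2}$ on $(t_{j+1},t_j]$ and $w:=1$ on $(t_1,1)$. This weight is positive, bounded and non-decreasing. (The factor $1+t$ would make it strictly increasing.) It satisfies (\ref{int}), because $t_j\to0$ and
$$
\int_0^{t_j}\log w(t)\,dt\le-\frac1{16\pi}\quad\mbox{for all }j.
$$
The function $|H|^2/w$ is bounded, and the Fourier coefficients of $H$ vanish on $\N\setminus\Gamma$. So $\Gamma$ is not removable, and Theorem \ref{t1} is proved.

\section{Proof of Theorem \ref{t2}}\label{s5}

An elementary calculation gives
\begin{equation}\label{M}
M(y):=\inf_{t>0}\Big(2\pi yt+\frac c{2t^\alpha}\Big)=my^\rho,\qquad m:=\frac{2\pi}\rho\Big(\frac{c\alpha}{4\pi}\Big)^{1-\rho}.
\end{equation}
For $\alpha=1$ this is $M(y)=2\sqrt{\pi cy}$.

To prove (i), we take $H\in L^2(\T,1/w_{\alpha,c})$ with spectrum in $\{0,-1,\dots\}\cup\Gamma$, and show that $\varphi\equiv0$. By (\ref{p2}),
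\begin{equation}\label{p4}
\log|\varphi(x-iy)|\le C-my^\rho,\quad y\ge1.
\end{equation}

In (ii) we may assume that $\kappa=\kappa_0$, since increasing $c$ decreases both $\kappa_0$ and the weight. Every $t>0$ is the minimum point in (\ref{M}) for some $y$. So for this $M$, inequality (\ref{deep}) gives $|H|^2\le Cw_{\alpha,c}$. It therefore suffices to find a function $u$ as in Lemma \ref{lcon}, with $X=\Gamma$.

\subsection{The Case $\alpha=1$}

Here $S$ and $\Psi$ are formed with $X=\Gamma$.

\medskip
(i) There is $0<c'<c$ such that $\gamma_n\ge n^2\log n/c'$ for large $n$. Then (\ref{cnt}) holds, and
$$
S(R)\le C+\sum_{2\le n\le\sqrt R}\frac{\sqrt{c'}}{n\sqrt{\log n}}\le\sqrt{2c'\log R}+C.
$$
The function $F:=\varphi\Psi$ is analytic in $D$. The set $\{s\ge1\}$ lies at distance $1$ from $(-\infty,0]$. So (\ref{p1}), (\ref{f1}) and the maximum principle near $\Gamma$ give
$$
\log|F(z)|\le\big(\sqrt{8c'\log|z|}+C\big)s,\quad s\ge1.
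$$
In particular, $\log|F|\le\log|z|+C_0$ on the parabola $s=1$, for some $C_0>0$. For $K>1$ put
$$
U:=\big(\log|F|-\log|z|-C_0+K(s-1)\big)^+\quad\mbox{where }s>1,
$$
and $U:=0$ elsewhere. This function is continuous and subharmonic in $\C$, and $U(z)=O(\sqrt{|z|\log|z|})$.

Fix $b$ with $2\pi<b<2\pi c/c'$. Let $z=-re^{i\theta}$, $0<\theta\le b/\log r$, $s>1$, and put $y:=-\Im z$. As $r\to\infty$, we have $y\ge1$ and
$$
\frac{s^2}y=\frac12\tan\frac\theta2\le\frac{b+o(1)}{4\log r}.
$$
By (\ref{p4}) and (\ref{f1}), for large $r$,
\begin{align*}
\log|F(z)|+Ks&\le\big(\sqrt{8c'\log r}+C+K\big)s-2\sqrt{\pi cy}\\
&\le\big(\sqrt{2c'b}+o(1)-2\sqrt{\pi c}\big)\sqrt y<0.
\end{align*}
So $U$ vanishes on arcs of angular length $b/\log r$. If $U\not\equiv0$, Lemma \ref{lct} gives $\max_{|z|=2r}U\ge\delta\sqrt r(\log r)^{b/(4\pi)}$. This is impossible, since $b>2\pi$. Hence $U\equiv0$ for every $K$, and so $F\equiv0$ and $\varphi\equiv0$.

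\medskip
(ii) Let $\gamma_n=n^2\log n/c+O(1)$. By Lemma \ref{lsc}, $\Gamma$ is scattered. The largest $n$ with $\gamma_n\le R$ satisfies $\log n=\frac12\log R+O(\log\log R)$, so that
$$
S(R)=\sqrt{2c\log R}+O(1).
$$
For $z\in D$, $|z|>1$, put
$$
u:=\log|\Psi|+Ks-2\sqrt c\ \Re\big(\zeta\sqrt{\log(-i\zeta)}\big),
$$
with principal branches. By Lemma \ref{lf}, $u(iy)=o(|y|)$.

Write $\log(-i\zeta)=\tau-i\eta$, where $\tau=\frac12\log|z|$ and $0<\eta<\pi$. Then $s=|\zeta|\sin\eta$ and $\xi=|\zeta|\cos\eta$. For large $\tau$,
$$
\Re\sqrt{\tau-i\eta}=\sqrt\tau+O(1),\qquad\Im\sqrt{\tau-i\eta}=-\frac\eta{2\sqrt\tau}\big(1+O(\tau^{-2})\big).
$$
Let $\dist(z,\Gamma)\ge1/4$. Since $2S(|z|)=4\sqrt{c\tau}+O(1)$, inequality (\ref{f2}) gives
$$
u\ge(2\sqrt{c\tau}+K-C)s-\sqrt{c/\tau}\ \xi\eta\,\big(1+O(\tau^{-2})\big).
$$
From $a\le\tan a$, $0\le a<\pi/2$, we see that $\xi\eta\le s$ if $\xi\ge0$, and $-\xi\eta\ge\pi|\xi|-s$ if $\xi<0$. So, for a sufficiently large $K$,
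$$
u\ge(2\sqrt{c\tau}+1)\,s+\pi\sqrt{c/\tau}\,(1-C\tau^{-2})\,\xi^-.
$$
For large $\tau$ the product of the coefficients of $s$ and $\xi^-$ is at least $2\pi c$. Therefore
$$
u(x+iy)\ge2\sqrt{2\pi c\,s\xi^-}=2\sqrt{\pi cy^-}=M(y^-),
$$
as required.

\subsection{The Case $\alpha>1$}

Put $\theta_0:=\pi/\alpha\in(0,\pi)$. Then $\rho(\pi+\theta_0)=\pi$, and
\begin{equation}\label{Del}
\Delta:=\kappa_0^{-\rho}=\frac{m\sin^\rho\theta_0}{2\pi\sin\rho\theta_0}.
\end{equation}

(i) Let $\gamma_n\ge\kappa n^{1/\rho}$ for large $n$, where $\kappa>\kappa_0$, and suppose that $\varphi\not\equiv0$. Fix $\theta_1\in(\theta_0,\pi)$. The function $f(\omega):=\varphi(e^{-i\theta_1}\omega^{1/\rho})$ is meromorphic for $\Im\omega\ge0$, $\omega\ne0$. Its poles are simple and lie among the points $\gamma^\rho e^{i\rho\theta_1}$, $\gamma\in\Gamma$. Carleman's formula \cite[Ch.~V]{L}, with the contribution of the zeros dropped, gives
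\begin{multline*}
\frac1{2\pi}\int_1^T\Big(\frac1{x^2}-\frac1{T^2}\Big)\log\frac1{|f(x)f(-x)|}\,dx\\
\le\sin\rho\theta_1\sum_{\gamma^\rho<T}\gamma^{-\rho}+\frac1{\pi T}\int_0^\pi\log|f(Te^{i\theta})|\sin\theta\,d\theta+O(1).
\end{multline*}
Let $T^{1/\rho}$ run through the half-integers. By (\ref{p1}), $f$ is uniformly bounded on these semicircles and on the real rays $|x|\ge1$. By (\ref{p4}), $\log|f(x)|\le C-mx\sin^\rho\theta_1$ for $x\ge1$. Hence
$$
\frac{m\sin^\rho\theta_1}{2\pi}\log T\le\kappa^{-\rho}\sin\rho\theta_1\,\log T+O(1).
$$
Letting $T\to\infty$ and then $\theta_1\to\theta_0$, we get $\kappa^{-\rho}\ge\Delta$, a contradiction.

\medskip
(ii) The counting function of $\Gamma$ is $\nu(t)=\Delta t^\rho+O(1)$. Put $P(z):=\prod_{\gamma\in\Gamma}(1-z/\gamma)$. For $z=re^{i\theta}$, $|\theta|<\pi$, $r>2$, at distance at least $1$ from $[0,\infty)$, we have
$$
\log|P(z)|=\Re\int_0^\infty\frac{z\,\nu(t)\,dt}{t(z-t)}=\frac{\pi\Delta}{\sin\pi\rho}\,r^\rho\cos\rho(\pi-|\theta|)+O(\log r).
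$$
The resulting asymptotic formula extends to all $z=x+iy$ with $\dist(z,\Gamma)\ge1/4$. Indeed, for $|y|<1$,
$$
0\le\log\frac{|P(x+i)|}{|P(z)|}\le\sum_{\gamma\in\Gamma}|z-\gamma|^{-2}\le C.
$$

Put $A:=m\sin^\rho\theta_0\,(\cot\rho\theta_0-\cot\theta_0)>0$, and let $u:=\log|P|+q$, where
$$
q:=r^\rho\big(A\sin\rho(\pi-\theta)-\pi\Delta\sin\rho\theta-\pi\Delta\cot\pi\rho\,\cos\rho\theta\big).
$$
The function $q$ is harmonic in $D$. For $\dist(z,\Gamma)\ge1/4$ we get
$$
u=r^\rho\big(A\sin\rho(\pi-\theta)+2\pi\Delta\sin(\rho\theta^-)\big)+O(\log r).
$$
So $u(iy)=o(|y|)$, and (\ref{low}) holds for $\theta\ge0$. For $\theta<0$ we need to check that
$$
d(\beta):=A\sin\rho(\pi+\beta)+2\pi\Delta\sin\rho\beta-m\sin^\rho\beta\ge0,\quad0<\beta<\pi.
$$
By (\ref{Del}) and the choice of $A$, we have $d(\theta_0)=d'(\theta_0)=0$. Also, $d''+\rho^2d=m\rho(1-\rho)\sin^{\rho-2}\beta$. Hence
$$
d(\beta)=m(1-\rho)\int_{\theta_0}^\beta\sin\big(\rho(\beta-t)\big)\sin^{\rho-2}t\,dt\ge0,
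$$
because $\rho|\beta-t|<\pi$. Theorem \ref{t2} is proved.

\section{Removable Sets with Large Clusters}\label{s6}

For sets made of blocks of consecutive integers, Theorem \ref{t1} takes an explicit form.

\begin{proposition}\label{pr} Let $\Gamma\subset\N$ and $n_k:=\#\Gamma_k$. If $\Gamma$ is removable, then
\begin{equation}\label{bl}
\sum_{k:\,n_k>0}\min\Big\{\frac{n_k}{2^{k/2}},\ \frac1{\log(2^{k+1}/n_k)}\Big\}<\infty.
\end{equation}
If each $\Gamma_k$ consists of consecutive integers, then (\ref{bl}) is also sufficient.
\end{proposition}

To prove the first statement, let $N$ be the integer part of
$$
\min\Big\{n_k,\ \frac{2^{k/2}}{2\log(6\cdot2^k/n_k)}\Big\}.
$$
Suppose that $N\ge1$. Let $d$ be the integer part of $n_k/N$, so that $n_k/2\le dN\le2^k$. List $\Gamma_k$ in increasing order, and let $Y$ consist of the elements with indices $d,2d,\dots,Nd$. On $Y$ we have
$$
p_Y\le2\sum_{j=1}^N\log\frac{2^k}{jd}\le2N\log\frac{e\,2^k}{dN}\le2^{k/2}.
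$$
Thus $N_k(\Gamma)\ge N$. Since $\sum2^{-k/2}<\infty$, condition (iii) of Theorem \ref{t1} implies (\ref{bl}).

Conversely, (\ref{bl}) implies $n_k=o(2^k)$. If $\Gamma_k$ consists of consecutive integers, then $p_Y\ge(\#Y-1)\log(2^k/n_k)$ on every $Y\subset\Gamma_k$. So for large $k$,
$$
N_k(\Gamma)\le\min\Big\{n_k,\ 1+\frac{2\cdot2^{k/2}}{\log(2^{k+1}/n_k)}\Big\},
$$
and (iii) follows. The proposition is proved.

\medskip
Finally, we prove Corollary \ref{c1}. Take
$$
\Gamma:=\{2^{j^3}+l:\ j\ge2,\ 0\le l<2^{j^3-j^2}\}.
$$
The term of (\ref{bl}) with $k=j^3$ is $O(j^{-2})$, so $\Gamma$ is removable. For $0<p<1$, the $j$-th block contributes at least $2^{(1-p)j^3-j^2-1}$ to $\sum\gamma^{-p}$, and so this series diverges.

Now spread each block evenly:
$$
\Gamma':=\{2^{j^3}+l\,2^{j^2}:\ j\ge2,\ 0\le l<2^{j^3-j^2}\}.
$$
Then $\#\Gamma'_k=\#\Gamma_k$ for all $k$. For $k=j^3$, the set $\Gamma'_k$ contains all multiples of $2^{\lceil k/2\rceil}$ in $[2^k,2^{k+1})$. By Lemma \ref{lsc}, these points together form a scattered set $X$, and $\sum_{\gamma\in X}\gamma^{-1/2}=\infty$. By Theorem \ref{t1}, $\Gamma'$ is not removable.

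\end{document}
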